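\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cS}{\mathscr S}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The maxima of Takagi-type series in arbitrary bases\\ and the distribution of step roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Schied characterized the maximizers of the functions in the Takagi class by a step condition on binary digits. We extend their theorem to arbitrary, possibly varying, integer bases and to series in which the multiples of the tent map are replaced by concave polygons adapted to the base. An exact identity gives the maximum value, all maximizers, and, for bounded bases, the Hausdorff dimension of the set of maximizers. This determines the maximizers of the Takagi--Landsberg functions and of the positively weighted Delange functions in every base. For even bases and $\alpha\in(1/2,1)$, we express the extreme maximizers of the Takagi--Landsberg function as infinite products, and its maximum as a series, both indexed by the step roots of Littlewood polynomials. We also make the density of the step roots quantitative. For $\alpha\in[1/2,1/\sqrt2)$, the number of step roots in $(\alpha,1)$ of minimal degree $n-1$ is asymptotic to $\alpha^{-n}/(2n)$, with exponentially small relative error.
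\end{abstract}

\section{Introduction}

Functions of Takagi type serve as models of rough paths \cite{MS}, as error terms for approximate convexity \cite{TT}, and as error terms for sums of digits \cite{GGDelange}. Sharp bounds in these applications depend on their extrema. The basic examples are the Takagi--Landsberg functions in an integer base $b\ge2$,
\begin{equation}\label{TL eq}
f_{\alpha,b}(t):=\sum_{m=0}^\infty\frac{\alpha^m}{b^m}\phi(b^mt),\qquad -b<\alpha<b,
\end{equation}
where $\phi(t):=\dist(t,\bZ)$ is the tent map.

Kahane \cite{Kahane} found the maximizers for $b=2$ and $\alpha=1$, and further values of $\alpha$ were treated in \cite{TT,MS}, among others. Han and Schied \cite{HS} then solved the problem for the whole Takagi class, that is, for all series $\sum_mc_m\phi(2^mt)$ with $\sum_m|c_m|<\infty$. They deduced that $f_{\alpha,2}$ has several maximizers in $[0,1/2]$ precisely when $\alpha$ is a so-called step root of a Littlewood polynomial, and they proved that step roots are dense in $(1/2,1]$. Galkin and Galkina \cite{GG} independently developed an equivalent theory for the functions $f_{\alpha,2}$. In other bases, the results known to us concern the weight $\alpha=1$. Baba \cite{Baba} determined the global maxima of $f_{1,b}$, and Ferrera, G\'omez Gil, and Llorente \cite{FGL} the local ones. For the Delange function, in which $\phi$ is replaced by a polygon inscribed in a parabola, the global maxima were found in \cite{GGDelange} and the maxima on all $b$-adic intervals by Zhu \cite{Zhu}. Coons, Coyle, and Wood \cite{CCW} recently introduced weighted versions of this function and computed their maxima for the weight $1$.

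Our main result, Theorem~\ref{main thm}, applies to all these functions. It allows a different base and a different concave polygon in each term of the series. It represents $\max f-f(t)$ as a sum of explicit nonnegative terms, and the step condition says that all of them vanish. The Takagi class is the case in which every base is $2$. One consequence is that the same step roots govern the uniqueness of the maximizer of $f_{\alpha,b}$ in every even base, whereas $\alpha=-1$ is the only exceptional parameter in odd bases.

Our other results are stronger than those of \cite{HS} already for $b=2$. They concern the range $\alpha\in(1/2,1)$, where \cite{HS} describes the maximizers by a recursion. Let $p(\gamma)-1$ be the least degree of a Littlewood polynomial with step root $\gamma$. We prove that the smallest maximizer of $f_{\alpha,2}$ is
$$
\frac12-\frac14\prod_{i=0}^\infty\big(1-2^{-2^i}\big)\prod_{\text{step roots }\gamma\in(\alpha,1)}\big(1-2^{1-p(\gamma)}\big).
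$$
There is a companion series for the maximum value, which fails to be differentiable in $\alpha$ exactly at the step roots. From the product we derive an asymptotic formula for the number of step roots of given degree in an interval. We also find the optimal exponential rate at which step roots become dense.

Several ideas are borrowed. Comparing $f$ at mirror points is a step in the proof in \cite{HS}, and adding a telescoping sum to obtain terms of one sign is standard in ergodic optimization \cite{Jenkinson}. Lemma~\ref{square lemma}, formula \eqref{sharp flat eq}, and the sign of the derivative in \eqref{transversal eq} are due to \cite{GG}; we include short proofs. The step sequences of Section~\ref{TL section} also occur in the duelling game of Cooper and Dutle \cite{CD}, who proved that they tend to the Thue--Morse sequence as $\alpha\uparrow1$. Shallit \cite{Shallit} determined the speed. Finally, the generating functions of these sequences are kneading determinants of tent maps in the sense of Milnor and Thurston \cite{MT}. Remark~\ref{kneading rem} explains how our results relate to that theory.

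Section~\ref{general section} contains the general theorem, and Section~\ref{TL section} applies it to the Takagi--Landsberg and Delange functions. The distribution of the step roots is the subject of Section~\ref{roots section}. Longer proofs are given in Sections~\ref{general proofs} and~\ref{TL proofs}.

\section{Maxima of series of polygons}\label{general section}

For an integer $b\ge2$, let $I^b_k:=[\frac{k}{2b},\frac{k+1}{2b}]$, $k=0,\dots,b-1$.

\begin{definition}\label{polygon def}
An even, $1$-periodic function $h:\bR\to\bR$ is a \emph{$b$-polygon} if it is affine on each $I^b_k$ and its slopes $w_0,\dots,w_{b-1}$ on these intervals satisfy $w_k\ge w_{k+2}$ for $0\le k\le b-3$.
\end{definition}

The slope condition holds if $h$ is concave on $[0,1/2]$, and it is void for $b=2$. Adding any real multiple of $\phi$ to a $b$-polygon gives another $b$-polygon.

Fix integers $b_0,b_1,\ldots\ge2$, and put $B_0:=1$ and $B_{n+1}:=b_nB_n$. We consider
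\begin{equation}\label{series eq}
f(t):=\sum_{m=0}^\infty\psi_m(B_mt),\qquad\text{where $\psi_m$ is a $b_m$-polygon and }\sum_{m=0}^\infty\|\psi_m\|_\infty<\infty.
\end{equation}
Since $f$ is even and $1$-periodic, it suffices to maximize it over $[0,1/2]$. The following lemma deals with a single term.

\begin{lemma}\label{fold lemma}
Let $h$ be a $b$-polygon with slopes $w_k$. Let $K(h)$ be the set of all $k\in\{0,\dots,b-1\}$ with
\begin{equation}\label{K eq}
w_{k-1}+w_k\ge0\ge w_k+w_{k+1},
\end{equation}
where the first inequality is omitted for $k=0$ and the second for $k=b-1$. Then $U(h):=\bigcup_{k\in K(h)}I_k^b$ is a nonempty interval. The numbers
$$
e(h):=h\big(\lceil k/2\rceil/b\big)\qquad\text{and}\qquad s(h):=(-1)^kw_k/b
$$
do not depend on the choice of $k\in K(h)$. Moreover,
$$
h(u)\le e(h)+s(h)\phi(bu)\qquad\text{for }0\le u\le1/2,
$$
with equality if and only if $u\in U(h)$.
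\end{lemma}

Starting from $s_0:=0$, we define recursively
$$
h_n:=\psi_n+s_n\phi\qquad\text{and}\qquad s_{n+1}:=s(h_n),
$$
where $h_n$ is regarded as a $b_n$-polygon. We write $K_n:=K(h_n)$, $U_n:=U(h_n)$, $e_n:=e(h_n)$, and
$$
d_n(u):=e_n+s_{n+1}\phi(b_nu)-h_n(u)\ge0.
$$

\begin{definition}
A point $t$ satisfies the \emph{step condition} if $\phi(B_nt)\in U_n$ for all $n\ge0$.
\end{definition}

\begin{theorem}\label{main thm}
For $f$ as in \eqref{series eq}, we have
\begin{equation}\label{identity eq}
\max f=\sum_{n=0}^\infty e_n\qquad\text{and}\qquad \max f-f(t)=\sum_{n=0}^\infty d_n\big(\phi(B_nt)\big).
\end{equation}
For $t\in[0,1/2]$, each of the following statements implies the other two.
\begin{enumerate}
\item $f(t)=\max f$.
\item $t$ satisfies the step condition.
\item There are $k_n\in K_n$, $n\ge0$, such that
\begin{equation}\label{point eq}
t=\frac14+\sum_{n=0}^\infty\rho_n\frac{2k_n+1-b_n}{4B_{n+1}},\qquad\text{where }\rho_n:=(-1)^{k_0+\dots+k_{n-1}}.
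\end{equation}
\end{enumerate}
If $(b_n)$ is bounded, the set of maximizers has Hausdorff dimension
\begin{equation}\label{dim eq}
\liminf_{n\to\infty}\frac{\log(|K_0|\cdots|K_{n-1}|)}{\log B_n}.
\end{equation}
\end{theorem}

For multiples of the tent map, the recursion depends on the bases mainly through their parity.

\begin{corollary}\label{tent cor}
Let $f(t)=\sum_mc_m\phi(B_mt)$ with $\sum_m|c_m|<\infty$. Define $S_0:=c_0$ and
$$
S_{n+1}:=\begin{cases}B_{n+1}c_{n+1}-|S_n|&\text{if $b_n$ is even,}\\ B_{n+1}c_{n+1}+S_n&\text{if $b_n$ is odd.}\end{cases}
$$
Then $K_n=\{b_n-1\}$ if $S_n>0$, $K_n=\{0\}$ if $S_n<0$, and $K_n=\{0,\dots,b_n-1\}$ if $S_n=0$. Furthermore,
$$
\max f=\sum_{n=0}^\infty\frac{\lfloor b_n/2\rfloor}{B_{n+1}}\max\{S_n,0\}.
$$
\end{corollary}

\begin{proof}
Suppose that $h_n=(S_n/B_n)\phi$, as is the case for $n=0$. Then \eqref{K eq} gives the stated form of $K_n$, and $e_n$ is the $n$th term of the last series. For $k\in K_n$ we have $B_{n+1}s_{n+1}=(-1)^kS_n$, which is $-|S_n|$ for even $b_n$ and $S_n$ for odd $b_n$. Thus $h_{n+1}=(S_{n+1}/B_{n+1})\phi$.
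\end{proof}

The minima of these series are obtained by applying the corollary to $-f$.

\begin{example}
For $f(t)=\sum_{m\ge1}\phi(m!\,t)/m!$, we have $b_n=n+2$ and $(S_n)=(1,0,1,0,\dots)$. Hence $\max f=\frac12\sinh1$.
\end{example}

\begin{remark}
Let all $b_n$ be $2$ in Corollary~\ref{tent cor}. Then $(1-\rho_n)/2$ are the binary digits of the point \eqref{point eq}. By induction, $k_n\in K_n$ holds for all $n$ if and only if $\rho_{n+1}\sum_{m\le n}2^mc_m\rho_m\le0$ for all $n$. This is the step condition of \cite[Theorem 2.3]{HS}. At a dyadic maximizer it may hold for only one of the two expansions, as $\phi(t)+\phi(2t)$ shows at $t=1/4$. Such points must therefore be excepted from the clause on ``every'' expansion in the January 2020 version of that theorem.
\end{remark}

\begin{remark}
By \eqref{reflection eq} below, $K(h)$ selects the intervals $I_k^b$ on which $h$ has the largest mean. Theorem~\ref{main thm} thus says that one reaches a maximizer of $f$ by always passing to a subinterval with the largest mean. This fails without the slope condition, even for a single term. For $b=3$, take the values $2,2,0,3$ at the points $0,\frac16,\frac13,\frac12$.
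\end{remark}

\section{Global maxima of the Takagi--Landsberg and Delange functions}\label{TL section}

From now on all $b_n$ are equal to a fixed $b$, and $f_{\alpha,b}$ is as in \eqref{TL eq}.

\subsection{Global maxima for odd $b$}

\begin{proposition}
Let $b$ be odd.
\begin{enumerate}
\item For $\alpha\in[-1,b)$, the maximum of $f_{\alpha,b}$ is $\frac b{2(b-\alpha)}$. If $\alpha>-1$, the only maximizer in $[0,1/2]$ is $1/2$. If $\alpha=-1$, the set of maximizers has Hausdorff dimension $1/2$.
\item For $\alpha\in(-b,-1)$, the only maximizer in $[0,1/2]$ is $\frac b{2(b+1)}$, and the maximum is $\frac{b(b^2+\alpha)}{2(b+1)(b^2-\alpha^2)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $S_n=1+\alpha+\dots+\alpha^n$. This is positive for even $n$ and has the sign of $1+\alpha$ for odd $n$. Now apply \eqref{point eq} and \eqref{dim eq}. The values follow because $\phi(b^m/2)=1/2$ for all $m$, while for $t=\frac b{2(b+1)}$ the numbers $\phi(b^mt)$ alternate between $t$ and $t/b$.
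\end{proof}

\subsection{Global maxima for even $b$}

For even $b$, the sequence in Corollary~\ref{tent cor} does not depend on $b$. In the rest of the paper, $S_n=S_n(\alpha)$ denotes this sequence:
\begin{equation}\label{S eq}
S_0=1,\qquad S_{n+1}=\alpha^{n+1}-|S_n|.
\end{equation}

\begin{definition}[cf.\ \cite{HS,GG}]
A sequence $\rho_n\in\{-1,+1\}$ with $\rho_0=1$ is a \emph{step sequence} for $\alpha$ if the sums $R_n:=\sum_{m=0}^n\rho_m\alpha^m$ satisfy $\rho_{n+1}R_n\le0$ for all $n\ge0$. If some $R_n$ vanishes, $\alpha$ is a \emph{step root}. Its \emph{period} $p(\alpha)$ is then the least $p$ with $R_{p-1}=0$, and we put $P_\alpha(z):=\sum_{m<p(\alpha)}\rho_mz^m$.
\end{definition}

A step sequence is determined up to the first zero of $(R_n)$, so these notions depend only on $\alpha$. Induction shows that a sequence of signs with $\rho_0=1$ is a step sequence if and only if
\begin{equation}\label{sign eq}
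\rho_{n+1}\rho_nS_n\le0\qquad\text{for all }n\ge0,
\end{equation}
and that in this case $S_n=\rho_nR_n$.

\begin{theorem}\label{even thm}
Let $b$ be even and $\alpha\in(-b,b)$. Then $f_{\alpha,b}$ has exactly one maximizer in $[0,1/2]$ if and only if $\alpha$ is not a step root. For $\alpha>0$, the following alternative holds.
\begin{enumerate}
\item If $\alpha$ is not a step root, $f_{\alpha,b}$ has at most countably many local maximizers.
\item If $\alpha$ is a step root, the sets of global and of local maximizers both have Hausdorff dimension $1/p(\alpha)$.
\end{enumerate}
\end{theorem}

Let $\rho^\sharp$ and $\rho^\flat$ be the step sequences that take $\rho_{n+1}=+1$ and $\rho_{n+1}=-1$, respectively, whenever $R_n=0$. Put $D_\alpha^\sharp(z):=\sum_n\rho_n^\sharp z^n$ and $D_\alpha^\flat(z):=\sum_n\rho_n^\flat z^n$. We shall see in Section~\ref{even proofs} that the smallest and the largest maximizer of $f_{\alpha,b}$ in $[0,1/2]$ are
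\begin{equation}\label{tau eq}
\tau^\sharp(\alpha)=\frac b4-\frac{b-1}4D^\sharp_\alpha(1/b)\qquad\text{and}\qquad\tau^\flat(\alpha)=\frac b4-\frac{b-1}4D^\flat_\alpha(1/b).
\end{equation}
For $\alpha\notin(1/2,1)$, the step sequences are listed in \cite{HS,GG}, so that \eqref{tau eq} gives closed forms in every even base. For instance, the maximizer is $1/2$ for $\alpha\in[-1,1/2]$ and $\frac b{2(b+1)}$ for $\alpha\in(1,b)$.

\subsection{Explicit formulas for even $b$ and $\alpha\in(1/2,1)$}

Let $\cS$ be the set of step roots in $(1/2,1)$, and let $\Theta(z):=\prod_{i\ge0}(1-z^{2^i})$ be the Thue--Morse series.

\begin{theorem}\label{product thm}
For $\alpha\in(1/2,1)$ and $|z|<\alpha$,
\begin{equation}\label{product eq}
D_\alpha^\sharp(z)=\Theta(z)\prod_{\gamma\in\cS,\ \gamma>\alpha}\big(1-2z^{p(\gamma)}\big).
\end{equation}
The same formula holds for $D^\flat_\alpha$ with $\gamma\ge\alpha$ in place of $\gamma>\alpha$. For even $b$, the smallest maximizer and the maximum value $M(\alpha)$ of $f_{\alpha,b}$ are
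\begin{align}
\tau^\sharp(\alpha)&=\frac b4-\frac{b-1}4\,\Theta(1/b)\prod_{\gamma\in\cS,\ \gamma>\alpha}\big(1-2b^{-p(\gamma)}\big),\label{tau product eq}\\
M(\alpha)&=\frac12-\frac{b-1}2\sum_{\gamma\in\cS,\ \gamma<\alpha}\frac{P_\gamma(1/b)\,P_\gamma(\alpha)}{b^{p(\gamma)}-1}.\label{M eq}
\end{align}
The products and the series converge absolutely.
\end{theorem}

\begin{corollary}\label{jump cor}
Let $b$ be even. On $(1/2,1)$, the function $\tau^\sharp$ is strictly decreasing and varies only by jumps:
\begin{equation}\label{jump eq}
\tau^\sharp(\alpha)=\frac12-\sum_{\gamma\in\cS,\ \gamma\le\alpha}\Delta_\gamma,\qquad\text{where }\Delta_\gamma:=\frac{(b-1)P_\gamma(1/b)}{2(b^{p(\gamma)}-1)}>0.
\end{equation}
The function $M$ is differentiable at $\alpha\in(1/2,1)$ if and only if $\alpha$ is not a step root.
\end{corollary}

\begin{example}
For the step root $\gamma\approx0.5807$ of $1-z-z^2-z^3+z^4$ and $b=2$, we get $\Delta_\gamma=3/992$. This is the difference of the extreme maximizers $451/992$ and $14/31$ computed in \cite{HS}.
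\end{example}

\subsection{Global maxima of the weighted Delange functions}

Let $\chi_b$ be the $1$-periodic function that interpolates $bt(1-t)$ linearly between the points $0,\frac1b,\dots,1$. It is a $b$-polygon. The functions
$$
g_{\alpha,b}(t):=\sum_{m=0}^\infty\frac{\alpha^m}{b^m}\chi_b(b^mt),\qquad0<\alpha<b,
$$
belong to the family introduced in \cite{CCW}. The maxima for $\alpha=1$ are known from \cite{GGDelange,Zhu,CCW}.

\begin{theorem}\label{Delange thm}
If $b$ is odd, the only maximizer of $g_{\alpha,b}$ in $[0,1/2]$ is $1/2$. If $b$ is even, put $v_0:=0$ and $v_{n+1}:=\alpha^{-1}\dist(v_n,\{1,3,\dots,b-1\})$. Then:
\begin{enumerate}
\item If no $v_n$ belongs to $\{1,2,\dots,b-1\}$, the maximizer in $[0,1/2]$ is unique.
\item Otherwise, let $v_n$ be the first term in that set. The set of maximizers has Hausdorff dimension $\frac{\log2}{(n+1)\log b}$ if $v_n$ is odd and $\frac{\log2}{n\log b}$ if $v_n$ is even.
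\item For $\alpha>1/2$, case {\rm(b)} occurs exactly when $\alpha$ is a step root. The maximizers in $[0,1/2]$ are the points $\frac12-\frac1{2b}\sum_n\rho_nb^{-n}$, where $\rho$ is a step sequence for $\alpha$.
\end{enumerate}
\end{theorem}

By (c), the product \eqref{product eq} also gives the extreme maximizers of $g_{\alpha,b}$ for even $b$ and $\alpha\in(1/2,1)$.

\section{The distribution of the step roots of Littlewood polynomials}\label{roots section}

For $\alpha\in[1/2,1)$, let
$$
\pi_n(\alpha):=\big|\{\gamma\in\cS\mid\gamma>\alpha,\ p(\gamma)=n\}\big|\qquad\text{and}\qquad\cS_n:=\{\gamma\in\cS\mid p(\gamma)\le n\}.
$$
Each $\cS_n$ is finite, because it consists of roots of finitely many polynomials. Let $2^{\nu(n)}$ be the largest power of $2$ dividing $n$. For $j\ge0$ put $\Lambda_j:=(2^{-1/2^j},2^{-1/2^{j+1}})$. The union $\Lambda$ of these intervals misses only countably many points of $(1/2,1)$.

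\begin{theorem}\label{count thm}
\begin{enumerate}
\item For all $n\ge1$, we have $\sum_{p\mid n}p\,2^{n/p}\pi_p(1/2)=2^n-2^{\nu(n)+1}$.
\item Let $A$ be a compact subset of $\Lambda_j$, or let $A=\{1/2\}$ and $j=0$. There is $\theta\in(0,1)$ such that, uniformly for $\alpha\in A$ and for $n$ divisible by $2^j$,
$$
\pi_n(\alpha)=\frac{2^j}{2n}\,\alpha^{-n}\big(1+O(\theta^n)\big).
$$
For all other $n$, we have $\pi_n(\alpha)=0$.
\end{enumerate}
\end{theorem}

By (a), the numbers of step roots in $(1/2,1)$ with periods $3,4,\dots,12$ are
$$1,\ 1,\ 3,\ 4,\ 9,\ 14,\ 27,\ 48,\ 93,\ 163.$$
Next, we measure how well $\alpha$ is approximated by step roots through
$$
\ell(\alpha):=\liminf_{n\to\infty}\dist(\alpha,\cS_n)^{1/n}.
$$

\begin{theorem}\label{approx thm}
\begin{enumerate}
\item For each $\alpha\in\Lambda$ there is $C$ such that, for all large $n$, both $(\alpha-C\alpha^n,\alpha)$ and $(\alpha,\alpha+C\alpha^n)$ meet $\cS_n$.
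\item If $1/2\le a<a'\le1$ and $0<r<a$, then $\{\alpha\in(a,a')\mid\ell(\alpha)\le r\}$ has Hausdorff dimension $\log a/\log r$.
\item For almost every $\alpha\in(1/2,1)$, we have $\ell(\alpha)=\alpha$. Thus the exponential rate in {\rm(a)} is optimal.
\end{enumerate}
\end{theorem}

This determines how sensitively the maximizer depends on the parameter.

\begin{corollary}\label{Holder cor}
For even $b$ and $\alpha\in(1/2,1)$,
$$
\liminf_{\beta\to\alpha}\frac{\log|\tau^\sharp(\beta)-\tau^\sharp(\alpha)|}{\log|\beta-\alpha|}=\frac{\log b}{\log(1/\ell(\alpha))},
$$
where the right-hand side is $0$ if $\ell(\alpha)=0$. In particular, this H\"older exponent equals $\log b/\log(1/\alpha)$ almost everywhere.
\end{corollary}

\begin{remark}\label{kneading rem}
By \eqref{S eq}, the numbers $S_n/\alpha^n$ form the orbit of $1$ under $x\mapsto1-|x|/\alpha$. Hence $\alpha\in\cS$ means that the turning point of this map is periodic, and otherwise $D_\alpha^\sharp$ is its kneading determinant. Milnor and Thurston \cite{MT} relate that determinant to the periodic orbits of one map, and \eqref{product eq} is a counterpart in which the factors are indexed by parameters.

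In this language, some parts of our statements are familiar, and we do not claim them as new. These are the monotonicity in Corollary~\ref{jump cor} (see \cite{MV}, and compare \cite{GG}), total counts of periodic turning points as in Theorem~\ref{count thm}\,(a) (see \cite{MSS,MT}), and the simplicity of the smallest zero \cite{ABMS}, for which Lemma~\ref{l1 lemma} supplies an explicit bound. Theorem~\ref{approx thm}\,(b) is a shrinking target statement of the kind studied in \cite{AP}, and H\"older exponents for the entropy, which corresponds to the inverse of $\tau^\sharp$, appear in \cite{Tiozzo}. Our proofs use none of these results.
\end{remark}

\section{Proofs of the results in Section~\ref{general section}}\label{general proofs}

\begin{proof}[Proof of Lemma~\ref{fold lemma}]
Put $x_k:=k/(2b)$. By the slope condition, the numbers $\sigma_k:=w_{k-1}+w_k$, $1\le k\le b-1$, are nonincreasing. Let $k'$ be the number of positive ones and $k''$ the number of nonnegative ones. Then $K(h)=\{k',\dots,k''\}$. For $1\le k\le b-1$ and $0\le x\le1/(2b)$, we have
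\begin{equation}\label{reflection eq}
h(x_k+x)-h(x_k-x)=\sigma_kx\qquad\text{and}\qquad\phi(b(x_k+x))=\phi(b(x_k-x)).
\end{equation}
Choose $e$ and $s$ so that $d(u):=e+s\phi(bu)-h(u)$ vanishes on $I^b_{k'}$. By \eqref{reflection eq},
$$d(x_k+x)=d(x_k-x)-\sigma_kx.$$
Since $\sigma_k=0$ for $k'<k\le k''$, the function $d$ vanishes on $U(h)$. For $k>k''$ we have $\sigma_k<0$, and induction on $k$ gives $d>0$ on $(x_k,x_{k+1}]$. For $1\le k\le k'$ we have $\sigma_k>0$, and backward induction gives $d>0$ on $[x_{k-1},x_k)$.

Finally, on $I_k^b$ the function $u\mapsto\phi(bu)$ has slope $(-1)^kb$ and vanishes at $\lceil k/2\rceil/b$. Hence $e=h(\lceil k/2\rceil/b)$ and $s=(-1)^kw_k/b$ for every $k\in K(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
For $k\in K_n$, the oscillation of $h_n$ on $I_k^{b_n}$ equals $|s_{n+1}|/2$, and it is at most $2\|\psi_n\|_\infty+|s_n|/(2b_n)$. Therefore
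$$|s_{n+1}|\le\tfrac12|s_n|+4\|\psi_n\|_\infty,$$
so that $\sum_n|s_n|<\infty$. Since $|e_n|\le\|h_n\|_\infty$, also $\sum_n|e_n|<\infty$.

Write $u_n=u_n(t):=\phi(B_nt)$. As $B_nt\equiv\pm u_n$ modulo $1$, we have $u_{n+1}=\phi(b_nu_n)$ and
$$
\psi_n(B_nt)=\psi_n(u_n)=e_n+s_{n+1}u_{n+1}-s_nu_n-d_n(u_n).
$$
Summing over $n$ and using $s_0=0$ and $s_n\to0$, we obtain
\begin{equation}\label{telescope eq}
f(t)=\sum_{n=0}^\infty e_n-\sum_{n=0}^\infty d_n(u_n).
\end{equation}
By Lemma~\ref{fold lemma}, the last sum is nonnegative, and it vanishes exactly when (b) holds.

We next show that (b) and (c) are equivalent. Call the intervals $[\frac i{2B_n},\frac{i+1}{2B_n}]$, $0\le i<B_n$, the \emph{cells of generation $n$}. The function $u_n$ maps each of them affinely onto $[0,1/2]$, and the preimages of the intervals $I_k^{b_n}$ are its subcells of generation $n+1$. A sequence $(k_n)$ thus defines nested cells by
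$$J_0:=[0,1/2],\qquad J_{n+1}:=\{t\in J_n\mid u_n(t)\in I^{b_n}_{k_n}\}.$$
A point satisfies (b) if and only if it lies in $\bigcap_nJ_n$ for some choice of $k_n\in K_n$. The slope of $u_n$ on $J_n$ is $\rho_nB_n$, with $\rho_n$ as in \eqref{point eq}. If $m_n$ denotes the midpoint of $J_n$, then $u_n(m_n)=1/4$ and $u_n(m_{n+1})=(2k_n+1)/(4b_n)$. Hence
\begin{equation}\label{midpoint eq}
m_{n+1}-m_n=\rho_n\frac{2k_n+1-b_n}{4B_{n+1}}.
\end{equation}
So $\bigcap_nJ_n$ consists of the point \eqref{point eq}, and the equivalence follows. Since no $K_n$ is empty, points satisfying (b) exist. Now \eqref{telescope eq} gives \eqref{identity eq} and the equivalence of (a) and (b).

It remains to prove \eqref{dim eq}. The maximizers in $[0,1/2]$ are covered by $N_n:=|K_0|\cdots|K_{n-1}|$ cells of generation $n$, which gives the upper bound. For the lower bound, let $\lambda\ge0$ be less than \eqref{dim eq}. Let $\mu$ be the law of the point \eqref{point eq} when the $k_n$ are independent and uniform on $K_n$. An interval of length $r\in[\frac1{2B_{n+1}},\frac1{2B_n})$ meets at most two cells of generation $n$. For large $n$, its mass is thus at most
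$$2/N_n\le2B_n^{-\lambda}\le2\big(2r\sup\nolimits_mb_m\big)^\lambda.$$
By the mass distribution principle, the dimension is at least $\lambda$.
\end{proof}

\section{Proofs of the results in Sections~\ref{TL section} and~\ref{roots section}}\label{TL proofs}

\subsection{Proofs of Theorems~\ref{even thm} and~\ref{Delange thm}}\label{even proofs}

We first verify \eqref{tau eq}. By Corollary~\ref{tent cor} and \eqref{sign eq}, the choices $k_n\in K_n\cap\{0,b-1\}$ correspond bijectively to the step sequences, through $\rho_{n+1}=(-1)^{k_n}\rho_n$. For such choices, \eqref{midpoint eq} becomes
\begin{equation}\label{even midpoint eq}
m_{n+1}-m_n=-\frac{(b-1)\rho_{n+1}}{4b^{n+1}}.
\end{equation}
When $S_n=0$, the sign $\rho_{n+1}=+1$ therefore selects the leftmost subcell of $J_n$, and $\rho_{n+1}=-1$ selects the rightmost one. Summing \eqref{even midpoint eq} gives \eqref{tau eq}.

\begin{proof}[Proof of Theorem~\ref{even thm}]
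If $\alpha$ is not a step root, every $K_n$ is a singleton, and the maximizer is unique. If $S_n=0$, then $b$ different cells of generation $n+1$ contain a maximizer. For $b\ge4$, these cells have no common point, so there are several maximizers. For $b=2$, the first assertion is \cite[Corollary 4.3]{HS}.

Now let $\alpha>0$. If $\alpha$ is a step root of period $p$, then $S_{n+p}=\alpha^pS_n$. Thus $S_n=0$ exactly when $p\mid n+1$, and \eqref{dim eq} equals $1/p$.

Every local maximizer in $[0,1/2]$ maximizes $f_{\alpha,b}$ on some cell $J$, say of generation $N$. On $J$, the first $N$ terms of \eqref{TL eq} are affine in $u_N$. Hence there are constants $c,c'$ with
$$f_{\alpha,b}=c'+(\alpha/b)^N(c\phi+f_{\alpha,b})(u_N)\qquad\text{on }J.$$
Corollary~\ref{tent cor} applies to $c\phi+f_{\alpha,b}$ and gives a sequence $(\widetilde S_n)$ that obeys the recursion \eqref{S eq} with initial value $1+c$. If $\widetilde S_n$ is its first zero, then $\widetilde S_{n+1+m}=\alpha^{n+1}S_m$ for all $m\ge0$. In case (a) there is thus at most one zero, and so there are at most $b$ maximizers on $J$. In case (b), the indices of the zeros, if there are any, form an arithmetic progression with difference $p$. The maximizers on $J$ then form a set of dimension at most $1/p$. Since there are countably many cells, both claims follow.
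\end{proof}

\begin{proof}[Proof of Theorem~\ref{Delange thm}]
Define $v_n$ for the moment by $h_n=(\alpha/b)^n(\chi_b-v_n\phi)$, so that $v_0=0$. The slope of $\chi_b$ on $I_k^b$ is $o_k:=b-1-2\lfloor k/2\rfloor$, and $o_{k-1}+o_k=2(b-k)$. Hence $k\in K_n$ if and only if
\begin{equation}\label{Delange K eq}
b-k\ge v_n\ge b-k-1,
\end{equation}
with the same omissions as in \eqref{K eq}. For such $k$, Lemma~\ref{fold lemma} gives $v_{n+1}=(-1)^k(v_n-o_k)/\alpha$. If $b$ is odd, it follows that $v_n=0$ and $K_n=\{b-1\}$ for all $n$, and \eqref{point eq} equals $1/2$.

Let $b$ be even. For even $k\in K_n$ we have $o_k=b-k-1\le v_n$, and for odd $k\in K_n$ we have $o_k=b-k\ge v_n$. In both cases, $o_k$ is an element of $\{1,3,\dots,b-1\}$ closest to $v_n$. So $(v_n)$ is the sequence in the statement. By \eqref{Delange K eq}, $|K_n|=2$ if $v_n\in\{1,\dots,b-1\}$, and $|K_n|=1$ otherwise. This proves (a). In (b), we have $v_{n+1}=v_0$ if $v_n$ is odd and $v_{n+1}=v_1$ if $v_n$ is even. The indices $m$ with $|K_m|=2$ thus recur with period $n+1$ or $n$, respectively, and \eqref{dim eq} applies.

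If $\alpha>1/2$, induction gives $0\le v_n<2$ and $v_n=1-S_n/\alpha^n$. Therefore $K_n\subset\{b-2,b-1\}$, where $b-1\in K_n$ if and only if $S_n\ge0$, and $b-2\in K_n$ if and only if $S_n\le0$. By \eqref{sign eq}, the signs in \eqref{point eq} run through the step sequences. Inserting $\rho_n(2k_n+1-b)=(b-2)\rho_n-\rho_{n+1}$ into \eqref{point eq} proves (c).
\end{proof}

\subsection{The product formula as a formal identity}

For $\alpha\in[1/2,1)$, the map $F(y):=|1-y/\alpha|$ sends $[0,1]$ into itself. The numbers $y_n:=|S_n|/\alpha^n$ satisfy $y_0=1$ and $y_{n+1}=F(y_n)$. Consequently,
\begin{equation}\label{decay eq}
|R_n|=|S_n|\le\alpha^n.
\end{equation}
For $\alpha=1/2$ we have $S_n=2^{-n}$. So $1/2$ is not a step root, and $D^\sharp_{1/2}(z)=(1-2z)/(1-z)$. Since $S_0=1$ and $S_1=\alpha-1$, all periods in $\cS$ are at least $3$.

The next estimate shows that, for $\alpha\in\Lambda_0$, the term $R_0=1$ outweighs all later ones together.

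\begin{lemma}\label{l1 lemma}
For $\alpha\in\Lambda_0=(1/2,1/\sqrt2)$,
$$
\sum_{n=1}^\infty|R_n|\le1-\delta(\alpha),\qquad\text{where }\delta(\alpha):=\frac{(2\alpha-1)(1-2\alpha^2)}{2\alpha^2(1-\alpha)}>0.
$$
\end{lemma}

\begin{proof}
Put $y_*:=\alpha/(1+\alpha)$ and $\kappa:=1/(2\alpha^2)>1$. The function
$$V(y):=\kappa\max\{y-y_*,0\}+(\kappa-1)\max\{y_*-y,0\}$$
is nonnegative and convex. We claim that
\begin{equation}\label{Lyapunov eq}
\alpha V(F(y))\le V(y)-(y-y_*)\qquad\text{for }0\le y\le1.
\end{equation}
For $y\le\alpha$ we have $F(y)-y_*=-(y-y_*)/\alpha$, and equality holds. On $[\alpha,1]$, the left-hand side is convex and the right-hand side is affine, so it remains to check $y=1$. As $\alpha(F(1)-y_*)=(1-2\alpha^2)/(1+\alpha)>0$, both sides are equal to $(\kappa-1)/(1+\alpha)$ there.

Now take $y=y_n$ in \eqref{Lyapunov eq}, multiply by $\alpha^n$, and sum over $n$. This gives
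$$
\sum_{n=0}^\infty\alpha^ny_n\le\frac{y_*}{1-\alpha}+V(1)=\frac\alpha{1-\alpha^2}+\frac1{2\alpha^2(1+\alpha)}=2-\delta(\alpha).
$$
Subtracting the term with $n=0$ completes the proof.
\end{proof}

Let $\rho$ be a step sequence for $\alpha\in\Lambda_0$, let $n\ge1$, and put $Q_n(z):=\sum_{m\le n}\rho_mz^m$. Summation by parts and Lemma~\ref{l1 lemma} give
\begin{equation}\label{derivative eq}
\alpha Q_n'(\alpha)=nR_n-\sum_{m=0}^{n-1}R_m\le nR_n-\delta(\alpha).
\end{equation}
Larger parameters are reduced to smaller ones by squaring.

\begin{lemma}[Galkin and Galkina \cite{GG}]\label{square lemma}
For $\alpha\in[1/\sqrt2,1)$, we have $D^\sharp_\alpha(z)=(1-z)D^\sharp_{\alpha^2}(z^2)$. Moreover, $\alpha$ is a step root if and only if $\alpha^2$ is one. In that case $p(\alpha)=2p(\alpha^2)$ and $P_\alpha(z)=(1-z)P_{\alpha^2}(z^2)$.
\end{lemma}

\begin{proof}
We claim that $S_{2n}(\alpha)>0$ and $S_{2n+1}(\alpha)=-(1-\alpha)S_n(\alpha^2)$. This is clear for $n=0$. If it holds for $n$, then \eqref{decay eq} yields
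$$S_{2n+2}(\alpha)=\alpha^{2n+2}-(1-\alpha)|S_n(\alpha^2)|\ge\alpha^{2n}(\alpha^2+\alpha-1)>0,$$
and so $S_{2n+3}(\alpha)=\alpha^{2n+3}-S_{2n+2}(\alpha)=-(1-\alpha)S_{n+1}(\alpha^2)$. This proves the claim, and with it the assertions on step roots and periods. By \eqref{sign eq}, we have $\rho^\sharp_{2n+1}=-\rho^\sharp_{2n}$, whence $R_{2n+1}=(1-\alpha)\sum_{m\le n}\rho^\sharp_{2m}\alpha^{2m}$. Thus $(\rho^\sharp_{2m})_{m\ge0}$ is the $\sharp$-sequence for $\alpha^2$, which gives the two factorizations.
\end{proof}

We deduce that every $\gamma\in\cS$ satisfies
\begin{equation}\label{transversal eq}
P_\gamma'(\gamma)<0\qquad\text{and}\qquad\gamma^{p(\gamma)}<1/2.
\end{equation}
For $\gamma\in\Lambda_0$, this follows from \eqref{derivative eq} with $n=p(\gamma)-1$ and from $p(\gamma)\ge3$. Any other $\gamma\in\cS$ reaches $\Lambda_0$ by repeated squaring, because $1/2$ is not a step root. By Lemma~\ref{square lemma}, both properties pass from $\gamma^2$ to $\gamma$.

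After each zero of $(R_n)$, a step sequence for $\gamma\in\cS$ starts afresh, up to a sign. With $p=p(\gamma)$, this gives
\begin{equation}\label{sharp flat eq}
\begin{split}
D_\gamma^\sharp(z)&=P_\gamma(z)(1+z^p+z^{2p}+\cdots),\\
D^\flat_\gamma(z)&=P_\gamma(z)(1-z^p-z^{2p}-\cdots)=(1-2z^p)D_\gamma^\sharp(z).
\end{split}
\end{equation}

\begin{lemma}\label{limit lemma}
Let $\alpha\in[1/2,1)$ and $N\ge1$. For all $\beta\in[1/2,1)$ sufficiently close to $\alpha$, we have, modulo $z^{N+1}$,
$$D_\beta^\sharp\equiv D_\alpha^\sharp\quad\text{if }\beta>\alpha,\qquad D_\beta^\sharp\equiv D_\alpha^\flat\quad\text{if }\beta<\alpha.$$
\end{lemma}

\begin{proof}
Let $\rho$ be the $\sharp$-sequence for $\alpha$ in the first case and the $\flat$-sequence in the second, and put $Q_n(z):=\sum_{m\le n}\rho_mz^m$. It suffices to show that $\rho_{n+1}Q_n(\beta)<0$ for all $n<N$. If $Q_n(\alpha)\ne0$, this follows by continuity. Otherwise, $\alpha\in\cS$ and $n+1=kp$, where $p=p(\alpha)$ and $k\ge1$. We use \eqref{transversal eq} and \eqref{sharp flat eq}. In the first case, $\rho_{n+1}=+1$ and
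$$Q_n(\beta)=P_\alpha(\beta)\big(1+\beta^p+\dots+\beta^{(k-1)p}\big)<0.$$
In the second case, $\rho_{n+1}=-1$ and, since $\beta^p<1/2$,
$$Q_n(\beta)=P_\alpha(\beta)\big(1-\beta^p-\dots-\beta^{(k-1)p}\big)>0.$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{formal lemma}
For every $\alpha\in[1/2,1)$, formula \eqref{product eq} holds as an identity of formal power series.
\end{lemma}

\begin{proof}
Fix $N$. By Lemma~\ref{limit lemma} and \eqref{sharp flat eq}, the class of
$$D_\alpha^\sharp(z)\prod_{\gamma\in\cS_N,\ \gamma>\alpha}\big(1-2z^{p(\gamma)}\big)^{-1}$$
modulo $z^{N+1}$ is locally constant in $\alpha\in[1/2,1)$. It is therefore constant. Choose $j$ with $2^j>N$. For $\alpha$ close to $1$, the product is empty, and Lemma~\ref{square lemma} gives
$$D^\sharp_\alpha(z)=D^\sharp_{\alpha^{2^j}}\big(z^{2^j}\big)\prod_{i<j}\big(1-z^{2^i}\big)\equiv\Theta(z)\pmod{z^{N+1}}.$$
As $N$ was arbitrary, the lemma follows.
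\end{proof}

\subsection{Proofs of Theorems~\ref{count thm} and~\ref{approx thm}}

\begin{proof}[Proof of Theorem~\ref{count thm}]
Let $D:=D_\alpha^\sharp$, and write $-zD'(z)/D(z)=\sum_{n\ge1}L_nz^n$. Logarithmic differentiation of the identity in Lemma~\ref{formal lemma} gives
\begin{equation}\label{L eq}
L_n=2^{\nu(n)+1}-1+\sum_{p\mid n}p\,2^{n/p}\pi_p(\alpha).
\end{equation}
For $\alpha=1/2$ we have $L_n=2^n-1$, and (a) follows.

Let $A\subset\Lambda_0$ be compact, let $\alpha\in A$, and put $\delta:=\min_A\delta(\cdot)$. By \eqref{decay eq}, the series $G(w):=\sum_nR_nw^n$ converges for $|w|<\sqrt2$, and $D(\alpha w)=(1-w)G(w)$. Choose $r\in(1,\sqrt2)$ with $\sum_n2^{-n/2}(r^n-1)\le\delta/2$. Then \eqref{decay eq} and Lemma~\ref{l1 lemma} give
$$|G(w)-1|\le1-\delta/2\qquad\text{for }|w|\le r.$$
So $\log G$ is analytic and bounded on this disc, uniformly in $\alpha\in A$. By Cauchy's estimate, its $n$th coefficient is $O(r^{-n})$. Therefore
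$$L_n=\alpha^{-n}\big(1+O(nr^{-n})\big).$$
This estimate also holds for $\alpha=1/2$.

All terms in \eqref{L eq} are nonnegative, so $p\,\pi_p(\alpha)=O(\alpha^{-p})$. A proper divisor $p$ of $n$ contributes only if $3\le p\le n/2$. Since $2\le\alpha^{-2}$, its contribution is $O(\alpha^{-p-2n/p})$. By convexity, $p+2n/p\le2n/3+4$ in this range. Hence
$$2n\,\pi_n(\alpha)=L_n+O\big(n\alpha^{-2n/3}\big),$$
which proves (b) for $j=0$. For $\alpha\in\Lambda_j$, Lemma~\ref{square lemma} shows that $\pi_n(\alpha)=\pi_{n/2^j}(\alpha^{2^j})$ if $2^j\mid n$, and that $\pi_n(\alpha)=0$ otherwise. This gives the general case.
\end{proof}

We shall use the mass transference principle of Beresnevich and Velani \cite{BV} in the following form. Let $I$ be an interval, $0<\lambda<1$, $x_i\in\bR$, and $0<r_i\to0$. Suppose that almost every $x\in I$ satisfies $|x-x_i|<r_i^\lambda$ for infinitely many $i$. Then the points $x\in I$ with $|x-x_i|<r_i$ for infinitely many $i$ form a set of Hausdorff dimension at least $\lambda$.

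\begin{proof}[Proof of Theorem~\ref{approx thm}]
(a) First let $\alpha\in\Lambda_0$ and $C:=9/\delta(\alpha)$. Suppose that one of the two intervals, call it $J$, misses $\cS_n$. By Lemma~\ref{formal lemma}, the partial sum $Q_n$ of degree $n$ of $D_\beta^\sharp$ is the same for all $\beta\in J$. If $n$ is large, \eqref{decay eq} and \eqref{derivative eq} give, for all $\beta\in J$,
$$|Q_n(\beta)|\le\beta^n\le2\alpha^n\qquad\text{and}\qquad Q_n'(\beta)\le-\delta(\alpha)/2.$$
The length of $J$ is then at most $8\alpha^n/\delta(\alpha)$, a contradiction. For $\alpha\in\Lambda_j$, apply this to $\alpha^{2^j}$ and $\lfloor n/2^j\rfloor$. The claim follows from Lemma~\ref{square lemma}, because the square root is increasing and Lipschitz on $[1/2,1]$.

(b) Let $c\in\Lambda$ with $c>a$, and let $r<r'<a$. By Theorem~\ref{count thm}, the set $\cS_n\cap(c,1)$ has $O(c^{-n})$ elements. Every $\alpha>c$ with $\ell(\alpha)\le r$ lies within $(r')^n$ of this set for infinitely many $n$. Since $\sum_nc^{-n}(r')^{\lambda n}<\infty$ for $\lambda>\log c/\log r'$, these $\alpha$ form a set of dimension at most $\log c/\log r'\le\log a/\log r'$. Letting $c\downarrow a$ along a sequence and then $r'\downarrow r$ gives the upper bound.

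For the lower bound, take $c\in(a,a')$ and $\lambda:=\log c/\log r\in(0,1)$. By (a), every $\alpha\in(a,c)\cap\Lambda$ satisfies $|\alpha-\gamma|<c^{p(\gamma)}=(r^{p(\gamma)})^\lambda$ for infinitely many $\gamma\in\cS$. By mass transference, the $\alpha\in(a,c)$ with $|\alpha-\gamma|<r^{p(\gamma)}$ for infinitely many $\gamma\in\cS$ form a set of dimension at least $\lambda$. They all satisfy $\ell(\alpha)\le r$. Now let $c\downarrow a$.

(c) By (a), we have $\ell(\alpha)\le\alpha$ on $\Lambda$. The set where $\ell(\alpha)<\alpha$ is covered by the sets in (b) with $a'=1$ and rational $r<a$. Each of these has dimension less than $1$.
\end{proof}

\subsection{Proofs of Theorem~\ref{product thm} and of Corollaries~\ref{jump cor} and~\ref{Holder cor}}

\begin{proof}[Proof of Theorem~\ref{product thm}]
For $|z|<\alpha$, choose $a\in\Lambda$ with $|z|<a<\alpha$. Then $\pi_n(\alpha)\le\pi_n(a)=O(a^{-n})$. So the product in \eqref{product eq} converges absolutely and locally uniformly, and Lemma~\ref{formal lemma} identifies its Taylor series. The formula for $D_\alpha^\flat$ follows from \eqref{sharp flat eq}, and \eqref{tau product eq} follows from \eqref{tau eq}.

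Next we prove \eqref{jump eq}. All factors in the product \eqref{tau product eq} lie in $(0,1)$, so $\tau^\sharp$ is nonincreasing. For $\gamma\in\cS$, its left limit at $\gamma$ is $\tau^\flat(\gamma)$ by Lemma~\ref{limit lemma}. By \eqref{sharp flat eq},
\begin{equation}\label{Delta eq}
\tau^\flat(\gamma)-\tau^\sharp(\gamma)=\frac{b-1}2\,b^{-p(\gamma)}D_\gamma^\sharp(1/b)=\Delta_\gamma>0.
\end{equation}
Restricting the product in \eqref{tau product eq} to $\cS_N$ yields a step function of $\alpha$. Its jump at $\gamma$ has size at most $\frac{b-1}2b^{-p(\gamma)}$, and this size tends to $\Delta_\gamma$ as $N\to\infty$. For $a\in(1/2,\alpha)$, the bounds are summable over $\gamma>a$. Dominated convergence therefore gives
$$\tau^\sharp(a)-\tau^\sharp(\alpha)=\sum_{\gamma\in\cS,\ a<\gamma\le\alpha}\Delta_\gamma.$$
As $a\downarrow1/2$, Lemma~\ref{limit lemma} shows that $D_a^\sharp(1/b)\to(b-2)/(b-1)$, that is, $\tau^\sharp(a)\to1/2$. This proves \eqref{jump eq}.

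It follows that the intervals $(\tau^\sharp(\gamma),\tau^\flat(\gamma))$ with $\gamma\le\alpha$ are disjoint and fill $[\tau^\sharp(\alpha),1/2]$ up to a null set. Since $\alpha<1$, the function $f:=f_{\alpha,b}$ is Lipschitz, and hence
\begin{equation}\label{gaps eq}
f(1/2)-M(\alpha)=\sum_{\gamma\in\cS,\ \gamma\le\alpha}\big(f(\tau^\flat(\gamma))-f(\tau^\sharp(\gamma))\big),
\end{equation}
with absolute convergence.

Fix $\gamma\in\cS$, and write $p:=p(\gamma)$, $t:=\tau^\sharp(\gamma)$, and $t':=\tau^\flat(\gamma)$. The $\sharp$- and $\flat$-sequences for $\gamma$ agree at all indices below $p$ and are opposite at all others. By \eqref{even midpoint eq}, the points $t$ and $t'$ lie in the same cell $J_{p-1}$ and are symmetric about its midpoint. Thus $2b^{p-1}(t+t')\in\bZ$. As $b$ is even, we get $\phi(b^mt)=\phi(b^mt')$ for $m\ge p$. For $m<p$, the function $u_m$ has slope $\rho_mb^m$ on $J_{p-1}$, where the $\rho_m$ are the coefficients of $P_\gamma$. Therefore
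\begin{equation}\label{chord eq}
f_{\beta,b}(\tau^\flat(\gamma))-f_{\beta,b}(\tau^\sharp(\gamma))=P_\gamma(\beta)\,\Delta_\gamma\qquad\text{for all }\beta\in(-b,b).
\end{equation}
Insert this with $\beta=\alpha$ into \eqref{gaps eq}. Since $f(1/2)=1/2$, and since a term with $\gamma=\alpha$ vanishes, we obtain \eqref{M eq}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{jump cor}]
Formula \eqref{jump eq} has just been proved. It implies strict monotonicity, because $\cS$ is dense by Theorem~\ref{approx thm}\,(a).

If $\alpha\notin\cS$, then $\tau^\sharp$ is continuous at $\alpha$. The difference $M(\beta)-M(\alpha)$ lies between the values of $f_{\beta,b}-f_{\alpha,b}$ at $\tau^\sharp(\alpha)$ and at $\tau^\sharp(\beta)$. Since $\partial_\beta f_{\beta,b}(t)$ is jointly continuous in $(\beta,t)$, the function $M$ is differentiable at $\alpha$.

If $\alpha\in\cS$, the smooth functions $\beta\mapsto f_{\beta,b}(\tau^\flat(\alpha))$ and $\beta\mapsto f_{\beta,b}(\tau^\sharp(\alpha))$ lie below $M$ and touch it at $\alpha$. By \eqref{chord eq} and \eqref{transversal eq}, their derivatives at $\alpha$ differ by $P_\alpha'(\alpha)\Delta_\alpha\ne0$. So $M$ is not differentiable there.
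\end{proof}

\begin{proof}[Proof of Corollary~\ref{Holder cor}]
For $\alpha\in\cS$, both sides vanish. Otherwise, the numbers $\eta_n:=\dist(\alpha,\cS_n)$ are positive and decrease to $0$. If $\eta_{n+1}\le|\beta-\alpha|<\eta_n$, then $D^\sharp_\beta\equiv D^\sharp_\alpha$ modulo $z^{n+1}$ by Lemma~\ref{formal lemma}. Hence $|\tau^\sharp(\beta)-\tau^\sharp(\alpha)|\le b^{-n}$, and the quotient in the statement is at least $n\log b/\log(1/\eta_{n+1})$.

Conversely, choose $\gamma\in\cS_n$ with $|\gamma-\alpha|=\eta_n$, and put $\beta:=2\gamma-\alpha$. By \eqref{product eq}, $D_\gamma^\sharp(1/b)$ is bounded away from $0$ for $\gamma$ near $\alpha$. For large $n$, monotonicity and \eqref{Delta eq} thus give
$$|\tau^\sharp(\beta)-\tau^\sharp(\alpha)|\ge\Delta_\gamma\ge c\,b^{-n}$$
with $c>0$ independent of $n$, while $|\beta-\alpha|=2\eta_n$. The lower limit in the statement therefore equals
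$$\liminf_{n\to\infty}\frac{n\log b}{\log(1/\eta_n)}=\frac{\log b}{\log(1/\ell(\alpha))}.$$
The last assertion follows from Theorem~\ref{approx thm}\,(c).
\end{proof}

\end{document}
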